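\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\T{\mathcal T}
\def\HH{\mathcal H}
\def\eps{\varepsilon}
\def\Id{\mathrm{Id}}
\def\dv{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Short proofs of contractivity for the Landau equation]{Short proofs of Wasserstein contractivity and exponential decay for the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caja-Lopez, Delgadino, Gualdani and Taskovic computed the dissipation of the entropic Wasserstein distance along the homogeneous Landau equation with Maxwellian molecules. We derive their formula without commutator computations. The function whose gradient appears in it is an angular momentum, so it is a martingale along the entropic interpolation and is constant along the Wasserstein geodesic.

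We also give short proofs of their two other theorems. Stability for soft potentials follows by completing a square. Decay of the relative $L^2$ norm follows from the Cauchy--Schwarz inequality, with twice the original rate.
\end{abstract}

\keywords{Landau equation, Maxwellian molecules, entropic Wasserstein distance, relative $L^2$ norm, soft potentials.}
\maketitle

\section{Introduction}

This note concerns the spatially homogeneous Landau equation
\begin{equation}\label{L}
\partial_tf=\dv_v\int_{\R^d}\alpha(|v-w|)\,|v-w|^2K(v-w)(\nabla_v-\nabla_w)[f(v)f(w)]\,dw,
\end{equation}
where $K(z)=\Id-z\otimes z/|z|^2$ and $\alpha(r)=r^\gamma$, $-3\le\gamma\le0$. The case $\gamma=0$ is that of Maxwellian molecules, and $\gamma=-3$, $d=3$ is the Coulomb case. Guillen and Silvestre \cite{GS} proved that the Fisher information decreases along \eqref{L}. Motivated by this, Caja-Lopez, Delgadino, Gualdani and Taskovic \cite{CDGT} obtained three theorems about other functionals. Our main purpose is to simplify the proof of their contractivity theorem, Theorem~\ref{T2} below. We reprove all three and keep their numbering.

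The first theorem measures the distance to the equilibrium $m(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$.

\begin{theorem}\label{T1}
Let $d\ge2$, $\alpha\equiv1$, and let $f$ be a weak solution of \eqref{L} with $\int f\,(1,v,|v|^2)\,dv=(1,0,d)$. Then $E(t):=\int(f/m-1)^2m\,dv$ satisfies
\[
E(t)\le e^{3/2}e^{-4(d-1)t}E(0).
\]
Moreover, $E$ is non-increasing for $t\ge t_0:=\max\big\{\frac1{4d}\log\frac{2\max_i(\lambda_i^{in}-1)}{d-1},0\big\}$, where the $\lambda_i^{in}$ are the eigenvalues of $\int v\otimes v\,f_{in}\,dv$.
\end{theorem}

The rate in \cite{CDGT} is $2(d-1)$. The proof there uses the inequality $\int v_i^2\varphi^2m\le2\int(|\partial_i\varphi|^2+\varphi^2)m$ from \cite[Lemma 2]{CDGT}, which fails for $\varphi=e^{v_i}$: the two sides are $5e^2$ and $4e^2$. We need no such inequality. We use the Hermite structure of the equation, which was exploited for smoothing estimates in \cite{MPX}.

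For the other two theorems $d=3$, and all solutions have unit mass. Let $\HH(f)=\int f\log f$, and let $\Gamma(f,g)$ be the set of couplings of $f$ and $g$. The entropic Wasserstein distance is
\begin{equation}\label{def}
\T_\eps(f,g)=\min_{\Pi\in\Gamma(f,g)}\Big\{\frac12\int|v-\bar v|^2\,d\Pi+\eps\HH(\Pi)\Big\}+\frac{3\eps}2\log(2\pi\eps),
\qquad \T:=\T_0=\frac12W_2^2 .
\end{equation}

\begin{remark}\label{R1}
The dual form of \eqref{def} is (see \cite{GT})
\[
\T_\eps(f,g)=\eps\HH(f)+\sup\Big\{\int u_1g-\int u_0f:\ \partial_su+\tfrac12|\nabla u|^2+\tfrac\eps2\Delta u=0\Big\},
\]
and this is the functional used in both proofs of Theorem~\ref{T2} in \cite{CDGT}. The introduction of \cite{CDGT} displays a different one, with the relative entropy $\HH(\Pi|f\otimes g)$ in place of $\HH(\Pi)$ and without the factor $\frac12$. For that functional monotonicity is false when $\eps>0$, as we show in Remark~\ref{R2}. So the theorem has to be read with \eqref{def}.
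\end{remark}

The computations of \cite{CDGT} leave the smoothness and decay of solutions implicit. We call a solution \emph{regular} if it is continuous in $W_2$ for $t\ge0$, is smooth and positive for $t>0$, satisfies $\HH(f_t)\le\HH(f_{in})$, and if
\begin{equation}\label{reg}
\int\langle v\rangle^{\kappa}\Big(f+\frac{|\nabla f|^2}f\Big)dv,
\qquad \kappa=\max(2\gamma+4,0),\quad\langle v\rangle=\sqrt{1+|v|^2},
\end{equation}
is locally bounded for $t>0$. The last condition is automatic in the Schwartz class, because $|\nabla f(v)|^2\le Cf(v)\sup_{|w-v|\le1}(f+|D^2f|)(w)$. In particular, the global solutions constructed in \cite{GS} from data bounded by a Maxwellian are regular. For regular solutions $\T_\eps(f_t,g_t)$ is locally Lipschitz in $t>0$ (Proposition~\ref{P1}), and time derivatives are understood almost everywhere.

Following \cite{GS}, put $b_k(z)=e_k\times z$ and $\tilde b_k=(b_k(v-w),-b_k(v-w))\in\R^6$ for $k=1,2,3$.

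\begin{theorem}\label{T2}
Let $f,g$ be regular solutions of \eqref{L} with $\alpha\equiv1$, and let $\eps\ge0$. Then $\T_\eps(f,g)$ is non-increasing, and
\begin{equation}\label{diss}
\frac d{dt}\T_\eps(f,g)=\eps\frac d{dt}\HH(f)-\frac12\sum_k\int_0^1\!\!\int_{\R^6}\big|\nabla(\tilde b_k\cdot\nabla U_s)\big|^2\,dP_s\,ds\le0 .
\end{equation}
Here $P_s$ is the entropic interpolation from $F=f\otimes f$ to $G=g\otimes g$, or the Wasserstein geodesic if $\eps=0$, and $\nabla U_s$ is its driving field.
\end{theorem}

The pair $(P,U)$ is written out in Section~\ref{S4}. Monotonicity extends to all weak solutions of finite energy, see Remark~\ref{R3}.

For $\eps=0$, monotonicity goes back to Tanaka \cite{Ta} for the Boltzmann equation; see \cite{Car,FG} for the Landau equation. Formula \eqref{diss} is due to \cite{CDGT}. It is obtained there from a Bochner-type identity, computed with a table of Lie brackets, and from a second commutator computation of fourth order. Both are unnecessary. As observed in \cite{GS,CDGT}, the field $\tilde b_k$ generates rotations of $\R^6$. Hence $\tilde b_k\cdot\nabla U$ is an angular momentum. For $\eps>0$ it is a martingale along the interpolation, and \eqref{diss} is It\^o's isometry. For $\eps=0$ it is constant along trajectories, and \eqref{diss} follows from the chain rule. The principle that symmetries produce martingales is the stochastic Noether theorem of Thieullen and Zambrini \cite{TZ}; we check directly the case we need.

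The third theorem treats soft potentials. It holds as well with $W_2^2$ in place of $\T$.

\begin{theorem}\label{T3}
Let $f,g$ be regular solutions of \eqref{L}.

$(i)$ Let $-3<\gamma<0$ and $f,g\in L^1_tL^p_v$ with $p>\frac3{3+\gamma}$. Then, with $\beta=|\gamma|p'/3\in(0,1)$,
\[
\T(f_t,g_t)\le\T(f_{in},g_{in})\exp\Big(C_{\gamma,p}\int_0^t\big(\|f_s\|_{L^p}^\beta+\|g_s\|_{L^p}^\beta\big)\,ds\Big).
\]

$(ii)$ Let $\gamma=-3$, $f,g\in L^1_tL^\infty_v$ and $\T(f_{in},g_{in})<e^{-4}$. Then, for an absolute constant $C$,
\[
\T(f_t,g_t)\le\T(f_{in},g_{in})^{e^{-\beta(t)}},\qquad
\beta(t):=C\int_0^t\max\big(\|f_s\|_{L^\infty}+\|g_s\|_{L^\infty},1\big)\,ds,
\]
as long as $\beta(t)\le\log4$.
\end{theorem}

Estimates of this type were first proved by Fournier and Gu\'erin \cite{FGu} and Fournier \cite{Fo}, by coupling stochastic differential equations. Caja-Lopez \cite{C26} extended them to other models by solving a parabolic equation for the coupling. These works also cover weak solutions. Like \cite{CDGT}, we treat smooth ones. Our proof needs no evolving coupling, and it avoids the displacement convexity and the Hopf--Lax bounds used in \cite{CDGT}.

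\textbf{Organization of the paper.} Section~\ref{S2} records two forms of the collision operator. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections~\ref{S3}, \ref{S4} and \ref{S5}. No result of \cite{CDGT} is used.

\section{The collision operator}\label{S2}

\subsection{Maxwellian molecules}
The following reduction is classical \cite{Vi}. In the setting of Theorem~\ref{T1}, let $\mathbb P(t)=\int v\otimes v\,f\,dv$. The weak form of \eqref{L} is
\[
\frac d{dt}\int qf=\int(\mathcal Aq)f,\qquad \mathcal Aq=A:D^2q-2(d-1)\,v\cdot\nabla q,
\]
where $A=\int|v-w|^2K(v-w)f(w)\,dw=|v|^2K(v)+d\,\Id-\mathbb P$. Since $\int Af=2(d\,\Id-\mathbb P)$, the choice $q=v_iv_j$ gives $\mathbb P'=-4d(\mathbb P-\Id)$. After a rotation, $\mathbb P-\Id$ is therefore diagonal with entries $\mu_i=e^{-4dt}(\lambda_i^{in}-1)$, and
\begin{equation}\label{gen}
\mathcal A=\sum_{i<j}(v_i\partial_j-v_j\partial_i)^2+(d-1)(\Delta-v\cdot\nabla)-\sum_i\mu_i\partial_i^2 .
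\end{equation}
Moments propagate because $\mathcal A\langle v\rangle^n\le C_n\langle v\rangle^n$. So if $f_{in}$ has all moments, every polynomial is an admissible test function.

\subsection{Double variables}
Now let $d=3$. Write $X=(v,w)$ and $z=v-w$, and let $\alpha$ stand for $\alpha(|z|)$. We have $\tilde b_k=B_kX$ for a skew-symmetric $6\times6$ matrix $B_k$. The rotations $e^{\theta B_k}$ preserve $|z|$, so their generator $L_k:=\tilde b_k\cdot\nabla$ satisfies $L_k\alpha=0$. Integration by parts along $L_k$ produces no boundary terms.

\begin{lemma}\label{ibp}
Let $h$ be $C^1$ on $\{z\ne0\}$. If $L_kh$ is bounded above by an integrable function, then $L_kh$ is integrable and $\int_{\R^6}L_kh=0$.
\end{lemma}
\begin{proof}
The compact set $\{|X|\le n,\ |z|\ge1/n\}$ is invariant under the rotations, so $L_kh$ has integral zero on it. Let $n\to\infty$ and use monotone convergence.
\end{proof}

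Since $|z|^2K(z)=\sum_kb_k\otimes b_k$, equation \eqref{L} is the continuity equation
\[
\partial_tf+\dv(fV_f)=0,\qquad V_f(v)=-\sum_k\int\alpha\,b_k(z)\,(L_k\log F)\,f(w)\,dw,\qquad F=f\otimes f .
\]
Let $f$ be regular. Hardy's inequality $\int|z|^{-2}f(w)\,dw\le\int|\nabla f|^2/f$ and the moment bounds give, locally uniformly in $t>0$,
\begin{equation}\label{hardy}
\int|z|^{2\gamma+4}f(w)\,dw\le C\langle v\rangle^\kappa,\qquad
\int|z|^{\gamma+1}f(w)\,dw\le C\langle v\rangle .
\end{equation}
We have $|\alpha b_kL_k\log F|\le|z|^{\gamma+2}(|\nabla\log f(v)|+|\nabla\log f(w)|)$, which is bounded in $L^2(F)$ by \eqref{reg} and \eqref{hardy}. Hence $V_f$ is bounded in $L^2(f)$, locally in time. If $\nabla\phi\in L^2(f)$ and $\Phi(X)=\phi(v)+\phi(w)$, exchanging $v$ and $w$ gives
\begin{equation}\label{sym}
\int\nabla\phi\cdot V_f\,f=-\frac12\sum_k\int_{\R^6}\alpha\,L_k\Phi\,L_kF,
\end{equation}
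with absolutely convergent integrals. Together with the chain rule for the entropy \cite[\S10.1.2, \S10.4.3]{AGS}, the case $\phi=\log f$ is the $H$-theorem: $\HH(f)$ is locally Lipschitz in time, and
\begin{equation}\label{Hthm}
\frac d{dt}\HH(f)=\int\nabla\log f\cdot V_f\,f=-\frac12\sum_k\int_{\R^6}\alpha\,|L_k\log F|^2F .
\end{equation}

\section{Decay of the relative $L^2$ norm}\label{S3}

Norms and scalar products in this section are those of $L^2(m)$. The adjoint $\partial_i^*=v_i-\partial_i$ satisfies $\|\partial_i^*h\|^2=\|\partial_ih\|^2+\|h\|^2$. By Cauchy--Schwarz, for every polynomial $h$,
\begin{equation}\label{CS}
|\langle\partial_i^2h,h\rangle|=|\langle\partial_ih,\partial_i^*h\rangle|\le\|\partial_ih\|^2+\tfrac12\|h\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $E(0)<\infty$, since otherwise we can restart from any time at which $E$ is finite. Then $f$ has all moments. For $N\ge2$, let $h=h_N(t)$ be the Hermite expansion of $f/m-1$ up to degree $N$, and let $E_N=\|h\|^2$. Thus $\int qf=\langle q,1+h\rangle$ for polynomials $q$ of degree at most $N$, a space that $\mathcal A$ preserves. The operators $v_i\partial_j-v_j\partial_i$ are antisymmetric, and $\langle\partial_i^2h,1\rangle=\langle h,v_i^2-1\rangle=\mu_i$. So \eqref{gen} gives
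\[
\tfrac12E_N'=\langle\mathcal Ah,1+h\rangle\le-(d-1)\|\nabla h\|^2-\sum_i\mu_i\langle\partial_i^2h,h\rangle-\sum_i\mu_i^2 .
\]
The $\mu_i$ have sum zero and are at least $-e^{-4dt}$. Therefore
\[
\mu:=\max_i|\mu_i|\le\tfrac12\sum_i|\mu_i|\le(d-1)e^{-4dt}.
\]
Also $\|\nabla h\|^2\ge2\|h\|^2$, because $h$ has no component of degree $0$ or $1$. With \eqref{CS} we obtain
\begin{equation}\label{ode}
\tfrac12E_N'\le-\big[2(d-1-\mu)-(d-1)e^{-4dt}\big]E_N .
\end{equation}
The bracket is at least $(d-1)(2-3e^{-4dt})$, so $E_N(t)\le e^{3/2}e^{-4(d-1)t}E_N(0)$.

For $t\ge t_0$ we have $\mu_i\le\frac{d-1}2$. We also have $-\mu_i\le\frac{d-1}2$: for $d\ge3$ because $-\mu_i\le1$, and for $d=2$ because $\mu_1=-\mu_2$. The bracket in \eqref{ode} is then at least $(d-1)(1-e^{-4dt})$, so $E_N$ decreases.

It remains to check that $E_N\uparrow E$. If $E(t)<\infty$, this is Parseval's identity. If $\sup_NE_N(t)<\infty$, then $h_N\to h_\infty$ in $L^2(m)$, and $f$ has the same moments as $(1+h_\infty)m$. The latter function has all exponential moments, hence so does $f\ge0$. Their Fourier transforms are entire with the same Taylor series. Thus $f=(1+h_\infty)m$ and $E(t)<\infty$.
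\end{proof}

\section{Contractivity of the entropic Wasserstein distance}\label{S4}

\subsection{Potentials and first variation}
Let $\rho_s$ be the centered Gaussian density with covariance $s\,\Id$, on $\R^3$ or $\R^6$. We use two standard facts about the minimizer $\Pi$ in \eqref{def}, for smooth positive densities of finite energy and entropy.

\begin{itemize}
\item If $\eps>0$, then $\Pi=e^{(\phi(v)+\psi(\bar v))/\eps}\rho_\eps(v-\bar v)$ for some functions $\phi,\psi$ \cite{RT,Le}. They are smooth, by the marginal conditions $f=e^{\phi/\eps}(\rho_\eps*e^{\psi/\eps})$ and $g=e^{\psi/\eps}(\rho_\eps*e^{\phi/\eps})$.
\item If $\eps=0$, then $\Pi$ is carried by the graph of the Brenier map $T$, the gradient of a convex function, and $T$ is a smooth diffeomorphism of $\R^3$ \cite[Theorem 1]{CF}. We define $\phi,\psi$ by $\nabla\phi(v)=v-T(v)$ and $\nabla\psi(\bar v)=\bar v-T^{-1}(\bar v)$.
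\end{itemize}

Let $(v,\bar v)$ and $(w,\bar w)$ be independent with law $\Pi$, and set
\[
X=(v,w),\quad Y=(\bar v,\bar w),\quad\bar z=\bar v-\bar w,\quad\Phi(X)=\phi(v)+\phi(w),\quad\Psi(Y)=\psi(\bar v)+\psi(\bar w).
\]
Then $X$ and $Y$ have laws $F$ and $G$. For every $\eps\ge0$,
\begin{equation}\label{grad}
\nabla\phi(v)=\eps\nabla\log f(v)+\E[v-\bar v\,|\,v],\qquad
\nabla\psi(\bar v)=\eps\nabla\log g(\bar v)+\E[\bar v-v\,|\,\bar v].
\end{equation}
For $\eps>0$ this follows by differentiating the marginal conditions.

The next proposition justifies the formal identity $\frac d{dt}\T_\eps=\int\phi\,\partial_tf+\int\psi\,\partial_tg$. The argument, which moves the optimal plan with the flow, is the usual one; compare \cite[Theorem 8.4.7]{AGS} and \cite{Cl}.

\begin{proposition}\label{P1}
For regular solutions and $\eps\ge0$, the function $\T_\eps(f_t,g_t)$ is upper semicontinuous at $t=0$ and locally Lipschitz for $t>0$, with
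\begin{equation}\label{first}
\frac d{dt}\T_\eps(f,g)=-\frac12\sum_k\int_{\R^6}\alpha\,\big(L_k\Phi\,L_kF+L_k\Psi\,L_kG\big).
\end{equation}
\end{proposition}
\begin{proof}
Up to a constant, $\mathcal C_\eps:=\T_\eps-\eps\HH(f)-\eps\HH(g)$ is the minimum of $\frac12\int|v-\bar v|^2d\Pi+\eps\HH(\Pi|f\otimes g)$. Suppose that $v',\bar v'$, with laws $f',g'$, are obtained from the optimal pair $v,\bar v$ by independent Markov kernels. A Markov kernel does not increase relative entropy, so
\begin{equation}\label{move}
\mathcal C_\eps(f',g')-\mathcal C_\eps(f,g)\le\tfrac12\E\big[|v'-\bar v'|^2-|v-\bar v|^2\big].
\end{equation}
In particular $\mathcal C_\eps$ is continuous in $W_2$. Since the entropies do not exceed their initial values, the claim at $t=0$ follows.

By the superposition principle \cite[Theorem 8.2.1]{AGS}, a solution of a continuity equation with square-integrable velocity is the law of a random integral curve. Let $v_\tau$ and $\bar v_\tau$ be such curves for $V_f$ and $V_g$, on a compact interval of positive times. As curves in $L^2$ they are Lipschitz, and differentiable at almost every time. Given $t$, couple them optimally at time $t$, and draw the two paths independently given their positions at that time. Then \eqref{move} holds with $(v',\bar v')=(v_\tau,\bar v_\tau)$ for all $\tau$, with equality at $\tau=t$. Hence $\mathcal C_\eps(f_t,g_t)$ is locally Lipschitz, and for almost every $t$ the two sides have the same derivative at $\tau=t$:
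\[
\frac d{dt}\mathcal C_\eps(f,g)=\E\big[(v-\bar v)\cdot(V_f(v)-V_g(\bar v))\big].
\]
By \eqref{Hthm} and \eqref{grad}, $\frac d{dt}\T_\eps=\int\nabla\phi\cdot V_f\,f+\int\nabla\psi\cdot V_g\,g$. Now apply \eqref{sym}.
\end{proof}

Thus Theorem~\ref{T2} reduces to the identity in \eqref{diss}.

\subsection{The case $\eps>0$}
The potential of the entropic interpolation is
\[
U_s=\eps\log\big(\rho_{\eps(1-s)}*e^{\Psi/\eps}\big).
\]
Join $X_0=X$ to $X_1=Y$ by a Brownian bridge of variance $\eps$. Then $P_s$ is the law of $X_s$. This process is the Doob transform of Brownian motion by $e^{U_s/\eps}$ (see \cite{Le}). That is, it is Markov, it solves $dX_s=\nabla U_s(X_s)\,ds+\sqrt\eps\,dW_s$, and given $X_s=x$ the endpoint $Y$ has density $\rho_{\eps(1-s)}(x-y)e^{(\Psi(y)-U_s(x))/\eps}$.

\begin{proof}[Proof of Theorem \ref{T2} for $\eps>0$]
Fix $k$, write $L=L_k$, and set
\[
\xi=L\Phi(X),\qquad\zeta=L\Psi(Y).
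\]
Both are square integrable, by \eqref{grad} and \eqref{reg} with $\kappa=4$. The Gaussian is rotation invariant, so $(L^x+L^y)\rho_s(x-y)=0$. By Lemma~\ref{ibp},
\[
Le^{U_s/\eps}(x)=\big(\rho_{\eps(1-s)}*Le^{\Psi/\eps}\big)(x)
\]
whenever $\E[\,|\zeta|\mid X_s=x]<\infty$, hence for almost every $x$. Dividing by $e^{U_s(x)/\eps}$ gives
\begin{equation}\label{mart}
M_s:=LU_s(X_s)=\E[\zeta\,|\,X_s],\qquad 0\le s<1 .
\end{equation}
So $M_s$ is a continuous martingale, and it tends to $\zeta$ in $L^2$ as $s\to1$. By It\^o's formula its quadratic variation is $\eps\int|\nabla LU_s(X_s)|^2ds$. Therefore
\begin{equation}\label{ito}
\E(\zeta-M_0)^2=\eps\int_0^1\!\!\int|\nabla LU_s|^2\,dP_s\,ds .
\end{equation}
The marginal condition reads $\eps\log F=\Phi+U_0$. We apply $L$ and use \eqref{mart}, and then exchange the roles of $f$ and $g$:
\[
\eps L\log F(X)=\xi+M_0=\E[\xi+\zeta\,|\,X],\qquad \eps L\log G(Y)=\E[\xi+\zeta\,|\,Y].
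\]
Multiply the first identity by $\xi$ and the second by $\zeta$, take expectations and add. Since $\zeta-M_0$ is orthogonal to functions of $X$,
\begin{align*}
\eps\int\big(L\Phi\,LF+L\Psi\,LG\big)&=\E(\xi+\zeta)^2=\E(\xi+M_0)^2+\E(\zeta-M_0)^2\\
&=\eps^2\int|L\log F|^2F+\eps\int_0^1\!\!\int|\nabla LU_s|^2\,dP_s\,ds ,
\end{align*}
where we used \eqref{ito}. Multiply by $-1/(2\eps)$ and sum over $k$. By \eqref{first} and \eqref{Hthm}, the result is \eqref{diss}.
\end{proof}

\subsection{The case $\eps=0$}
Now $Y=(T(v),T(w))$ is a function of $X$, with symmetric positive definite Jacobian $S$. We keep $\alpha$ general for use in Section~\ref{S5}, and put $a=\sqrt{\alpha(|z|)}$, $\bar a=\sqrt{\alpha(|\bar z|)}$. Dissipation formulas in terms of $S$ are familiar for Fokker--Planck equations \cite{BGG}. Cancellations related to the first term below appear in the couplings of \cite{FG,FH}.

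\begin{proposition}\label{P2}
For regular solutions and $-3\le\gamma\le0$,
\begin{equation}\label{exact}
\frac d{dt}\T(f,g)=2\,\E\big[(a-\bar a)^2\,z\cdot\bar z\big]-\frac12\sum_k\E\big|a\,S^{1/2}B_kX-\bar a\,S^{-1/2}B_kY\big|^2 .
\end{equation}
\end{proposition}
\begin{proof}
Drop the index $k$. Since $\nabla\Phi=X-Y$ and $B$ is skew, $L\Phi=-BX\cdot Y$. We apply $L$ again, and treat $\Psi$ in the same way:
\[
L^2\Phi(X)=BX\cdot BY-BX\cdot SBX,\qquad L^2\Psi(Y)=BX\cdot BY-BY\cdot S^{-1}BY .
\]
Both are at most $2|z||\bar z|$. By \eqref{hardy}, $\E[a^2|z||\bar z|]\le C\,\E[\langle v\rangle|\bar v|]<\infty$, and likewise with $\bar a$. So Lemma~\ref{ibp} applies to $\alpha FL\Phi$ and $\alpha GL\Psi$, and \eqref{first} becomes
\[
\frac d{dt}\T=\frac12\sum_k\E\big[a^2L_k^2\Phi(X)+\bar a^2L_k^2\Psi(Y)\big].
\]
Completing the square,
\[
a^2L^2\Phi(X)+\bar a^2L^2\Psi(Y)=(a-\bar a)^2\,BX\cdot BY-\big|a\,S^{1/2}BX-\bar a\,S^{-1/2}BY\big|^2 .
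\]
Finally, $\sum_kB_kX\cdot B_kY=2\sum_k(e_k\times z)\cdot(e_k\times\bar z)=4\,z\cdot\bar z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for $\eps=0$]
The geodesic $P_s$ is the law of $X_s=(1-s)X+sY$, and $\nabla U_s(X_s)=Y-X$. Angular momentum is conserved along straight lines:
\[
L_kU_s(X_s)=B_kX_s\cdot(Y-X)=B_kX\cdot Y .
\]
Differentiating in $X$ gives $\big((1-s)\Id+sS\big)(\nabla L_kU_s)(X_s)=SB_kX-B_kY$. Since $\int_0^1((1-s)\Id+sS)^{-2}ds=S^{-1}$,
\[
\int_0^1|(\nabla L_kU_s)(X_s)|^2\,ds=\big|S^{1/2}B_kX-S^{-1/2}B_kY\big|^2 .
\]
So \eqref{exact} with $a=\bar a=1$ is \eqref{diss}.
\end{proof}

\begin{remark}\label{R2}
The functional displayed in the introduction of \cite{CDGT}, with parameter $2\eps$, is $2\mathcal C_\eps$ up to a constant. Take $\eps>0$ and $g=f$, so that we may choose $\Psi=\Phi$ and $\E\xi^2=\E\zeta^2$. The identities above give
\[
\frac d{dt}\mathcal C_\eps(f,f)=\frac1\eps\sum_k\Big(\E(\xi+M_0)^2-\tfrac12\E(\xi+\zeta)^2\Big)=\frac1\eps\sum_k\big(\E[\xi\zeta]+\E M_0^2\big).
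\]
Here $\E[\xi\zeta]=\int|\rho_{\eps/2}*(e^{\Phi/\eps}L_k\Phi)|^2$, which vanishes only if $L_k\Phi=0$, and then $L_kF=0$. So $\mathcal C_\eps(f,f)$ increases strictly as long as $f$ is not a Maxwellian.
\end{remark}

\begin{remark}\label{R3}
Let $\alpha\equiv1$ and let $f,g$ be weak solutions of finite energy. By truncation and Gaussian convolution, choose data $f^n_{in}\to f_{in}$ in $W_2$, each bounded by a Maxwellian, with $\limsup\HH(f^n_{in})\le\HH(f_{in})$. Do the same for $g$. The corresponding solutions are regular \cite{GS}. By the case $\eps=0$ they converge in $W_2$, uniformly in time. The limits are weak solutions, so they are $f$ and $g$ by uniqueness for Maxwellian molecules \cite{Vi}. As $\mathcal C_\eps$ is continuous and $\HH$ is lower semicontinuous, $\T_\eps(f_t,g_t)\le\T_\eps(f_{in},g_{in})$. The initial time is arbitrary, so $\T_\eps(f,g)$ is non-increasing.
\end{remark}

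\section{Proof of Theorem \ref{T3}}\label{S5}

We discard the last term of \eqref{exact} and estimate the first.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $r\le R$ be the numbers $|z|,|\bar z|$ in increasing order. Since $1-x^{|\gamma|/2}\le2(1-x)$ on $[0,1]$,
\[
(a-\bar a)^2\,z\cdot\bar z\le(r^{\gamma/2}-R^{\gamma/2})^2\,rR\le4\,\omega(r,R-r),\qquad
\omega(r,\delta):=\frac{r^{\gamma+1}\delta^2}{r+\delta}.
\]
The function $\omega$ increases in $\delta$ and satisfies $\omega(r,2\delta)\le4\omega(r,\delta)$. Moreover $R-r\le2\max(|v-\bar v|,|w-\bar w|)$. Put $\delta=|v-\bar v|$, so that $\E\delta^2=2\T$. The pairs $(v,\bar v)$ and $(w,\bar w)$ are independent with the same law, so \eqref{exact} gives
\begin{equation}\label{soft}
\frac d{dt}\T\le64\,\E\Big[\int\omega(|v-w|,\delta)f(w)\,dw+\int\omega(|\bar v-\bar w|,\delta)g(\bar w)\,d\bar w\Big].
\end{equation}

$(i)$ We have $\omega\le r^\gamma\delta^2$ and $\gamma p'>-3$. Splitting at the radius $\ell=\|f\|_{L^p}^{-p'/3}$ and using H\"older's inequality,
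\[
\int|v-w|^\gamma f(w)\,dw\le C\|f\|_{L^p}\,\ell^{\gamma+3/p'}+\ell^\gamma\le C_{\gamma,p}\|f\|_{L^p}^\beta .
\]
Hence $\frac d{dt}\T\le C_{\gamma,p}(\|f\|_{L^p}^\beta+\|g\|_{L^p}^\beta)\,\T$, and Gr\"onwall's lemma applies.

$(ii)$ For $\gamma=-3$, splitting at radius $1$ gives
\[
\int\omega(|v-w|,\delta)f(w)\,dw\le\delta^2+4\pi\|f\|_{L^\infty}\int_0^1\frac{\delta^2\,dr}{r+\delta}
=\delta^2\Big(1+4\pi\|f\|_{L^\infty}\log\big(1+\tfrac1\delta\big)\Big).
\]
Let $\eta=(\E\delta^2)^{1/2}=W_2(f,g)$. From $\log(1+\frac1\delta)\le\log(1+\frac1\eta)+\frac\eta\delta$ and $\E\delta\le\eta$ we get
\[
\E\big[\delta^2\log(1+\tfrac1\delta)\big]\le\eta^2\big(1+\log(1+\tfrac1\eta)\big).
\]
Let $y=\T$, or $y=W_2^2$. If the constant in $\beta(t)$ is large enough, \eqref{soft} yields
\[
y'\le\beta'(t)\,y\log(1/y)\qquad\text{whenever } y\le e^{-1}.
\]
For $y(0)<c<e^{-4}$, the function $c^{e^{-\beta(t)}}$ solves the corresponding equation and stays below $e^{-1}$ while $\beta(t)\le\log4$. By comparison it bounds $y$ on that interval. Let $c\downarrow y(0)$.
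\end{proof}

\begin{remark}
For $-3\le\gamma<0$ the proof also covers the potentials with $\alpha'(r)^2\le Cr^{\gamma-2}\alpha(r)$ mentioned in \cite{CDGT}, if we take $\kappa=4$ in \eqref{reg}. Indeed, integrating this inequality gives $|a-\bar a|\le C(r^{\gamma/2}-R^{\gamma/2})$ and $\alpha(r)\le C(1+r^\gamma)$.
\end{remark}

\end{document}
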